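\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{Dense ascending waves: A short proof of the Alon--Spencer conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{ascending wave} is an increasing sequence of integers in which no step is shorter than the step before it. Alon and Spencer conjectured, and Mao recently proved, that any set containing at least half of $\{1,\ldots,n\}$ has an ascending wave with at least $c(\log n)^2$ terms. We give a short elementary proof, with $c=1/36$. The wave is produced by a single greedy rule, and its steps are bounded by covering a rectangle with two regions.
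\end{abstract}

\section{Introduction}\label{sec:introduction}

We write $[n]=\{1,\ldots,n\}$ and take logarithms to base $e$. Integers $x_0<x_1<\cdots<x_s$ form an \emph{ascending wave} when
\[
 x_1-x_0\le x_2-x_1\le\cdots\le x_s-x_{s-1}.
\]
This wave has $s$ \emph{steps} and \emph{length} $s+1$. For instance, $1,3,5,10$ is an ascending wave of length four. Let $g(n)$ be the minimum, over all $A\subseteq[n]$ with $|A|\ge n/2$, of the length of a longest ascending wave in $A$.

Waves were introduced by Brown, Erd\H{o}s and Freedman~\cite{BEF}. Alon and Spencer~\cite{AS} located $g(n)$ between constant multiples of $(\log n)^2/\log\log n$ and $(\log n)^2$, and predicted that the larger order is the correct one.

\begin{conjecture}[\cite{AS}]\label{conj:AS}
The function $g(n)$ has order $(\log n)^2$.
\end{conjecture}

For waves with strictly increasing steps see~\cite{Hanson,LR}, and for versions with several colours or with permutation patterns see~\cite{Cong,LSR}.

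Conjecture~\ref{conj:AS} was settled by Mao~\cite{Mao}, whose proof is the only one we know of. The obstacle, pointed out in~\cite{AS}, is that waves extended greedily from left to right may be funnelled into the same gap of $A$. Mao overcomes it with an area-preserving dynamical system in the plane. A packing estimate for its orbits and a stopping argument produce a wave with about $\log n$ terms at one scale. Mao then selects good dyadic scales, finds a point admissible at many of them, and splices together waves from well-separated scales.

We reprove Mao's theorem, with an explicit constant, and with no dynamical system, stopping argument, selection of scales or splicing.

\begin{theorem}\label{thm:main}
If $n\ge1$ and $A\subseteq[n]$ has at least $n/2$ elements, then some ascending wave in $A$ has length at least $(\log n)^2/36$.
\end{theorem}

We join each point of $A$ to the nearest earlier point from which a wave can step to it. The key fact is that this step is at most twice the Euclidean norm of the sequence of gaps to the left of the point. It holds at every point of every finite set, so the whole wave can be estimated at once. One average over the starting point then finishes the proof.

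The argument is self-contained, but several ideas in it are borrowed. From~\cite{Mao} we take the right projection, the idea of controlling a wave by squared gap lengths through a comparison of areas, and the observation that, on averaging over starting points, the total cost of a gap is proportional to its length. The recursion~\eqref{eq:predecessor} is a folklore dynamic program for cutting a sequence into blocks with nondecreasing sums, familiar from the programming-contest problem ``Towers''. The covering of a rectangle imitates the usual picture proof of Young's inequality~\cite{Young}. Our contribution is the step bound in Lemma~\ref{lem:step} and the direct route from it to Theorem~\ref{thm:main}.

Section~\ref{sec:predecessor} defines the wave, Section~\ref{sec:energy} bounds its length in terms of the gaps, and Section~\ref{sec:global} averages this bound to obtain Theorem~\ref{thm:main}.

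\section{The predecessor map}\label{sec:predecessor}

In this section and the next, $A=\{a_0<a_1<\cdots<a_m\}$ is any nonempty finite set of integers. Define the \emph{predecessor map} $p:A\to A$ from left to right, by $p(a_0)=a_0$ and
\begin{equation}\label{eq:predecessor}
 p(y)=\max\{x\in A:\ x<y,\ \ x-p(x)\le y-x\}\qquad(y>a_0).
\end{equation}
The set on the right contains $a_0$, so the maximum exists.

\begin{lemma}\label{lem:predecessor}
The map $p$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]
\item The sequence $a_m,p(a_m),p(p(a_m)),\ldots$, stopped at $a_0$ and read backwards, is an ascending wave.
\item The map $p$ is nondecreasing.
\item If $x,y\in A$ and $x>p(y)$, then $y<2x-p(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence in (i) strictly decreases until it reaches $a_0$. Any three consecutive terms $y$, $x=p(y)$ and $p(x)$ satisfy $x-p(x)\le y-x$, which proves (i). The set in~\eqref{eq:predecessor} can only grow with $y$, which proves (ii). When $x<y$, statement (iii) follows from the maximality of $p(y)$. When $x\ge y$, note that $x>p(y)\ge a_0$, so $p(x)<x$ and $2x-p(x)>x\ge y$.
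\end{proof}

\section{The square-energy theorem}\label{sec:energy}

Let $h_j=a_j-a_{j-1}$ be the length of the $j$th gap of $A$, and put
\[
 \sigma_r=\sqrt{h_1^2+\cdots+h_r^2}\qquad(1\le r\le m).
\]
The following estimate is the heart of the proof.

\begin{lemma}\label{lem:step}
For $1\le r\le m$ we have $a_r-p(a_r)\le2\sigma_r$.
\end{lemma}

\begin{proof}
Translate $A$ so that $a_0=0$. Put $y=a_r$ and $z=(p(y)+y)/2$. For real $u\in[0,y]$, let $R(u)$ be the least element of $A$ that is at least $u$ (the \emph{right projection}), and let $P(u)=p(R(u))$. These are step functions with $0\le P\le R$.

Every point $(u,v)$ of the rectangle $[0,z]\times[0,y]$ satisfies
\[
 u\le P(v)\qquad\text{or}\qquad v\le2R(u)-P(u).
\]
Indeed, if the first inequality fails, then $R(u)>p(R(v))$, and Lemma~\ref{lem:predecessor}(iii) gives $v\le R(v)\le2R(u)-P(u)$. The rectangle is therefore covered by the two regions that these inequalities define. Comparing areas,
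\[
 zy\le\int_0^yP(v)\,dv+\int_0^z\bigl(2R(u)-P(u)\bigr)\,du
   =\int_z^yP(v)\,dv+z^2+\int_0^z2\bigl(R(u)-u\bigr)\,du.
\]
In the last expression, the first integral is at most $(y-z)p(y)$ by Lemma~\ref{lem:predecessor}(ii). The second is at most $\sigma_r^2$, because $z\le a_r$ and the nonnegative function $2(R(u)-u)$ has integral $h_j^2$ over $(a_{j-1},a_j]$. Hence
\[
 \sigma_r^2\ge zy-z^2-(y-z)p(y)=(y-z)\bigl(z-p(y)\bigr)=\frac{(y-p(y))^2}{4}.\qedhere
\]
\end{proof}

Since the steps are short, many of them are needed to get from $a_0$ to $a_m$.

\begin{theorem}\label{thm:energy}
The set $A$ contains an ascending wave of length at least
\[
 1+\frac12\sum_{r=1}^m\frac1{\sigma_r}.
\]
\end{theorem}

\begin{proof}
Take the wave of Lemma~\ref{lem:predecessor}(i), and consider one of its steps, from $a_i=p(a_j)$ to $a_j$. Since $a_{i+1}>p(a_j)$, Lemma~\ref{lem:predecessor}(iii) gives
\[
 j-i-1\le a_j-a_{i+1}<a_{i+1}-p(a_{i+1}).
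\]
These quantities are integers, so $j-i\le a_{i+1}-p(a_{i+1})\le2\sigma_{i+1}$ by Lemma~\ref{lem:step}. As $\sigma_r$ increases with $r$, it follows that
\[
 \sum_{i<r\le j}\frac1{\sigma_r}\le\frac{j-i}{\sigma_{i+1}}\le2.
\]
The ranges $i<r\le j$ belonging to the steps partition $[m]$. Thus the number of steps is at least $\frac12\sum_{r=1}^m1/\sigma_r$.
\end{proof}

\section{Global averaging over starting points}\label{sec:global}

The density of $A$ now enters, through the fact that its gaps have total length less than $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $A=\{a_0<\cdots<a_m\}$ and $N=m+1\ge n/2$, and let $k$ be the length of a longest ascending wave in $A$. A \emph{block} is a nonempty set $I\subseteq[m]$ of consecutive indices. Put $\sigma(I)=(\sum_{j\in I}h_j^2)^{1/2}$. Applying Theorem~\ref{thm:energy} to each of the $N$ sets $\{a_i,\ldots,a_m\}$ and adding the results, we get
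\begin{equation}\label{eq:tails}
 2N(k-1)\ge\sum_I\frac1{\sigma(I)},
\end{equation}
where the sum is over all blocks.

For any real $L\ge0$ and any block $I$ of size $r$,
\begin{equation}\label{eq:block}
 \frac1{\sigma(I)}\ge\frac Lr\Bigl(1-\sum_{j\in I}\min\bigl\{1,(Lh_j/r)^2\bigr\}\Bigr).
\end{equation}
This is trivial if the sum on the right is at least $1$. Otherwise none of its terms equals $1$, so the sum is $(L\sigma(I)/r)^2<1$, and then $1/\sigma(I)>L/r$.

We add \eqref{eq:block} over all blocks. There are $N-r$ blocks of size $r$, and each index $j$ lies in at most $r$ of them. Put $H=\frac12+\frac13+\cdots+\frac1N$, so that $\sum_{r=1}^{m}(N-r)/r=NH$. Then \eqref{eq:tails} gives
\[
 2N(k-1)\ge LNH-L\sum_{j=1}^m\sum_{r=1}^m\min\bigl\{1,(Lh_j/r)^2\bigr\}.
\]
The inner sum is at most $\int_0^\infty\min\{1,(Lh_j/t)^2\}\,dt=2Lh_j$, and $\sum_jh_j<n$. Therefore $2N(k-1)\ge LNH-2L^2n$. Choosing $L=NH/(4n)$, we obtain
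\[
 k\ge1+\frac{NH^2}{16n}\ge1+\frac{H^2}{32}.
\]
Finally, $H\ge\log(N/2)\ge\log n-2$, so the Cauchy--Schwarz inequality yields
\[
 (\log n)^2\le(2+H)^2\le(4+32)\Bigl(1+\frac{H^2}{32}\Bigr)\le36k.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:strict}
The same proof finds a wave with strictly increasing steps. Require $x-p(x)<y-x$ in~\eqref{eq:predecessor}. Lemma~\ref{lem:predecessor}(iii) then holds with the conclusion $y\le2x-p(x)$, which is all that Lemma~\ref{lem:step} uses. In the proof of Theorem~\ref{thm:energy} we now have $j-i\le1+2\sigma_{i+1}\le3\sigma_{i+1}$. So the factor $\frac12$ there becomes $\frac13$, and the final bound becomes $(\log n)^2/54$.
\end{remark}

\begin{corollary}[Mao~\cite{Mao}]\label{cor:order}
Conjecture~\ref{conj:AS} holds.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} says that $g(n)\ge(\log n)^2/36$. By~\cite{AS}, there is an absolute constant $C$ with $g(n)\le C(\log n)^2$ for all large $n$.
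\end{proof}

\end{document}
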